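\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title[Breakdown Uniformly in the Rotation Rate]
{Finite-time Breakdown of the Inviscid Primitive Equations Uniformly in the Rotation Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known blowup examples for the inviscid primitive equations with rotation use initial data that grow with the rotation rate $\Omega$, and fast rotation is known to prolong the life-span of well-prepared analytic solutions. We construct one periodic, real analytic initial datum whose life-span, in the analytic class, stays between two positive constants for all $\Omega\in\R$. The datum can be taken arbitrarily small. For a variant of it, and for a set of rotation rates of upper density one, we identify the singularity: the horizontal velocity stays Lipschitz, while its $C^{1,\alpha}$ norm blows up for every $\alpha>0$. As a consequence, the periodic problem is nonlinearly ill-posed near the state of rest, for every $\Omega$, in Sobolev spaces and in all Gevrey classes of order $s>1$.
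\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the $3D$ inviscid primitive equations (PEs) with zero temperature,
\begin{equation}\label{3d}
\begin{aligned}
&u_t+uu_x+vu_y+wu_z-\Omega v+p_x=0,\\
&v_t+uv_x+vv_y+wv_z+\Omega u+p_y=0,\\
&p_z=0,\qquad u_x+v_y+w_z=0,
\end{aligned}
\end{equation}
in the channel $\T^2\times[0,1]$, where $\T=\R/2\pi\mathbb Z$. The horizontal velocity $(u,v)$, the vertical velocity $w$ and the pressure $p$ are periodic in $(x,y)$, and $w=0$ at $z=0,1$. The constant $\Omega\in\R$ is the rotation rate. The vertical mean of $(u,v)$ is called its barotropic mode, and the remainder its baroclinic mode.

With viscosity, the PEs have global strong solutions \cite{CT}. Without it, and for $\Omega=0$, they are linearly \cite{R} and nonlinearly \cite{HN} ill-posed in Sobolev spaces; see \cite{Ba,BCE} for related models. Analytic data give unique local solutions \cite{KTVZ,GILT}. Blowup for $\Omega=0$ was proved in \cite{CINT,W} by restricting the equations to a vertical line. Singularities on such a line are described in detail in \cite{CIL,CIQ}.

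Ibrahim, Lin and Titi \cite{ILT} extended blowup and ill-posedness to $\Omega\ne0$. Their blowup data satisfy $\partial_xv_0=-\Omega$ on a vertical line, which cancels the effect of rotation there, so these data are of size at least $|\Omega|$. Their ill-posedness result concerns perturbations of a non-periodic flow with $v=-\Omega x$, and in Gevrey classes it is linear. They ask whether data of order one can blow up for arbitrary $\Omega$, and whether the blowup time can stay of order one as $|\Omega|\to\infty$. In the other direction, Ghoul, Ibrahim, Lin and Titi \cite{GILT} bound the analytic life-span from below independently of $\Omega$. They also show that it tends to infinity with $|\Omega|$ if a Sobolev norm of the baroclinic mode is small in terms of $|\Omega|$. For the $3D$ Euler equations no such smallness is needed \cite{BMN}. To our knowledge, it has remained open whether it is needed for the PEs.

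We show that it is. Theorem \ref{thm1} gives a single analytic datum whose life-span is of order one for \emph{every} $\Omega$. Theorem \ref{thm2} describes the singularity for a variant of this datum, and Theorem \ref{thm3} gives nonlinear ill-posedness of the periodic problem in Gevrey classes.

Our data do not depend on $y$. By uniqueness, neither do the analytic solutions, so we work in $\T\times[0,1]$ with
\begin{equation}\label{2d}
\begin{aligned}
&u_t+uu_x+wu_z-\Omega v+p_x=0,\qquad v_t+uv_x+wv_z+\Omega u=0,\\
&p_z=0,\qquad u_x+w_z=0,\qquad w|_{z=0,1}=0.
\end{aligned}
\end{equation}
The \emph{life-span} $\mathcal T(\Omega)$ of a datum is the supremum of the times $T'$ for which \eqref{2d} has a real analytic solution on $[0,T')\times\T\times[0,1]$. Solutions that are analytic in space, as in \cite{KTVZ,GILT}, are also analytic in time by the Cauchy--Kovalevskaya theorem, so this is the life-span studied there.

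We perturb an inertial oscillation that is unstable at each of its phases, by a lacunary sum of wave packets. Packets of frequency much larger than $|\Omega|$ carry a complex singularity to the real axis in a time independent of $\Omega$. Packets of frequency much smaller than $|\Omega|$ are made harmless by a complex shift of time. To treat the remaining rotation rates, we place alternate packets at two different points of $\T$.

The motion of complex singularities along complex characteristics is an idea from the theory of vortex sheets \cite{M,CO,CEHL}; see \cite{DR,AO} for other constructions in which analyticity is lost. We also use the semi-Lagrangian coordinates of Zakharov \cite{Z}, weighted norms of Nagumo type \cite{Wa}, and a change of unknown along characteristics in the spirit of Lax \cite{L}.

Section 2 contains the blowup theorems and their proofs. Section 3 treats ill-posedness. In section 4 we discuss the consequences for fast rotation and what remains open.

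\section{Blowup of solutions}
Write $\av f=\int_0^1f$ for the vertical mean, and
\[
R_\varphi(a,b)=(a\cos\varphi+b\sin\varphi,\ b\cos\varphi-a\sin\varphi).
\]
For any profile $W(z)\in\R^2$, the inertial oscillation $(u,v)=R_{\Omega t}W$, $w=p=0$, solves \eqref{2d}. Put $(W_1^\varphi,W_2^\varphi)=R_\varphi W$. By \cite{R}, the instability of the shear flow $W_1^\varphi$ without rotation is governed by the zeros of
\[
D(\varphi,c)=\av{(W_1^\varphi-c)^{-2}}.
\]
We first find a profile with one dominant zero at every phase.

\begin{proposition}\label{profile}
There are $\beta\in(0,1)$ and a profile $W$, polynomial in $\cos\pi z$, with $\av W=0$ and $|W|\le1$, such that:
\begin{enumerate}
\item for each $\varphi\in\R$, the function $D(\varphi,\cdot)$ has exactly one zero $c(\varphi)$ in $\{\Im c\ge\beta/4\}$; it is simple, and $|\Im c(\varphi)-\beta|\le\beta/20$;
\item $\av{W_2^0(W_1^0-c(0))^{-2}}\ne0$.
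\end{enumerate}
\end{proposition}

\begin{proof}
We first construct the distribution of $W$. Let $e_\varphi=(\cos\varphi,\sin\varphi)$. For a finite measure $\mu$ on $\R^2$ and $\Im c>0$, set
\begin{equation}\label{H}
H_\mu(\varphi,c)=\int\frac{d\mu(\eta)}{e_\varphi\cdot\eta-c}
=i\int_0^\infty e^{isc}\hat\mu(se_\varphi)\,ds,\qquad D_\mu=\partial_cH_\mu .
\end{equation}
If $\mu\ge0$ is nonzero and supported in the closed unit disc, then $\Re(c^2D_\mu)>0$ for $|c|\ge2$. So all zeros satisfy $|c|<2$.

Let $\mu_0$ have density $(2\pi)^{-1}(1-|\eta|^2)^{-1/2}$ on the unit disc. Its projections are uniform on $[-1,1]$, so $D_{\mu_0}=(c^2-1)^{-1}$. Let $b(\varphi)=\frac1{50}\cos3\varphi$. Let $F$ be the inverse Fourier transform of the function $se_\varphi\mapsto-4\beta^2e^{-s(\beta+ib(\varphi))}$, that is,
\[
F(\eta)=\frac{\beta^2}{\pi^2}\int_0^{2\pi}\frac{d\varphi}{(e_\varphi\cdot\eta-b(\varphi)+i\beta)^2}.
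\]
It is real because $b(\varphi+\pi)=-b(\varphi)$. We claim that
\begin{equation}\label{F}
\sup_{|\eta|\le1}|F|\to0\ \text{ as }\beta\to0,\qquad |F(\eta)|\le C\beta^2|\eta|^{-3}\ \text{ for }|\eta|\ge1.
\end{equation}
For each $\eta$, the function $e_\varphi\cdot\eta-b(\varphi)$ has finitely many zeros. Hence $\int\beta^2(\beta^2+(e_\varphi\cdot\eta-b)^2)^{-1}d\varphi$ decreases to $0$ with $\beta$, and Dini's theorem gives the first claim.

For the second, let $\eta=re_{\varphi_0}$ with $r\ge1$. Deform the contour through $\varphi=\varphi_0+\sigma-i\lambda\sin\sigma$, $0\le\lambda\le1$. On these contours,
\[
|b|\le0.21,\qquad|\Im b|\le0.21\lambda|\sin\sigma|,\qquad\Im\cos(\varphi-\varphi_0)\ge\lambda\sin^2\sigma .
\]
So $r\cos(\varphi-\varphi_0)-b+i\beta$ has positive imaginary part if $|\sin\sigma|\ge\frac12$, and nonzero real part otherwise. No pole is crossed. For $\lambda=1$ we have $|r\cos(\varphi-\varphi_0)+i\beta|\ge r$, so deleting $b$ changes the integral by $O(r^{-3})$. Without $b$ the integral equals $-2\pi\beta(r^2+\beta^2)^{-3/2}$. This proves \eqref{F}.

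Thus $F\in L^1$, and \eqref{H} gives $H_F=4\beta^2/(c-b+i\beta)$. For small $\beta$, the measure $\mu=\mu_0+\mathbf 1_{|\eta|\le1}F\,d\eta$ is positive. It has mean zero, since it is invariant under rotation by $2\pi/3$. The projections of $\mathbf 1_{|\eta|>1}|F|$ have mass and density $O(\beta^2)$. Therefore, uniformly for $\Im c\ge\beta/8$,
\[
D_\mu=\frac1{c^2-1}-\frac{4\beta^2}{(c-b+i\beta)^2}+O(\beta),\qquad H_\mu=H_{\mu_0}+O(\beta).
\]
Since $|c^2-1|\le5$ at a zero, every zero in this region has $|c-b|\le C\beta$. In the variable $\xi=(c-b)/\beta$, the function $D_\mu$ converges to $-(1-b^2)^{-1}-4(\xi+i)^{-2}$ as $\beta\to0$. The only zero of this limit in the upper half plane is $i(2\sqrt{1-b^2}-1)$, and it is simple. By Rouch\'e's theorem, for small $\beta$ there is exactly one zero $c(\varphi)$ with $\Im c\ge\beta/8$, and it lies within $\beta/50$ of $b+i\beta$. Moreover,
\[
\Re H_\mu(\varphi,c(\varphi))\to\tfrac12\log\frac{1-b(\varphi)}{1+b(\varphi)}\quad\text{as }\beta\to0 .
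\]
So $H_\mu(\varphi,c(\varphi))$ is not constant for small $\beta$. Fix such a $\beta$.

Normalize $\mu$, and choose a measurable map from $[0,1]$ to the unit disc with law $\mu$. The Fej\'er means of its cosine series have mean zero, take values in the disc, and converge in $L^1$. The corresponding functions $H$ and $D$ converge uniformly on $\{\Im c\ge\beta/8\}$. Hence a Fej\'er mean $W$ of high order satisfies (1), and $H(\varphi,c(\varphi))$ is still not constant. Since $\partial_cH=0$ at $c(\varphi)$, the derivative of this function is $-\av{W_2^\varphi(W_1^\varphi-c(\varphi))^{-2}}$. Replacing $W$ by a suitable $R_{\varphi_0}W$ gives (2).
\end{proof}

We fix $W$ and $\beta$. From now on $C_0$ denotes constants that depend only on this choice. Our data have the form
\begin{equation}\label{data}
(u_0,v_0)(x,z)=R_{\theta(x)}W(z).
\end{equation}

\begin{theorem}\label{thm1}
There are $\tau_0,c_1>0$ with the following property. For every $\tau\in(0,\tau_0]$ and $\kappa>0$ there is a real $2\pi$-periodic function $\theta$, holomorphic and bounded by $\kappa$ in $\{|\Im x|<\tau/2\}$, such that the datum \eqref{data} satisfies
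\[
c_1\tau\le\mathcal T(\Omega)\le\frac{5\tau}{4\beta}\qquad\text{for every }\Omega\in\R .
\]
\end{theorem}

\begin{theorem}\label{thm2}
Let $\tau\in(0,\tau_0]$ and $\kappa,M>0$. There are a real $2\pi$-periodic function $\theta$, holomorphic and bounded by $\kappa$ in $\{|\Im x|<\tau/2\}$, and a set $\mathcal O\supset[-M,M]$ with $\limsup_{r\to\infty}|\mathcal O\cap[-r,r]|/2r=1$, such that the following holds for the datum \eqref{data} and every $\Omega\in\mathcal O$. The life-span lies in $[\frac{5\tau}{6\beta},\frac{5\tau}{4\beta}]$, the velocity $(u,v)$ stays bounded in $C^1(\T\times[0,1])$, and
\begin{equation}\label{blow}
\lim_{t\uparrow\mathcal T(\Omega)}\ \sup_z\|u(t,\cdot,z)\|_{C^{1,\alpha}}=\infty\qquad\text{for every }\alpha\in(0,1).
\end{equation}
\end{theorem}

To prepare the proofs, we rewrite \eqref{2d} without vertical derivatives. Let $q_1,q_2,h$ depend on $(t,x)$ and on a label $\zeta\in[0,1]$, and let $m=m(t,x)$. Consider
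\begin{equation}\label{SL}
\begin{aligned}
&\partial_tq_1+q_1\partial_xq_1-\av{hq_1^2}_x=\Omega q_2,&&h_t+(hq_1)_x=0,\\
&\partial_tq_2+q_1\partial_x(q_2+m)-\av{hq_1q_2}_x=-\Omega q_1,&\quad&m_t+\av{hq_1q_2}_x=0.
\end{aligned}
\end{equation}
Let $Q$ be a closed complex neighborhood $\{\operatorname{dist}(\zeta,[0,1])\le\sigma\}$, so thin that $|W_1^\varphi|<2$ and $|\Im W_1^\varphi|\le\beta/4$ on $Q$ for all real $\varphi$. Let $\mathcal A$ be the Banach algebra of continuous functions on $Q$ that are holomorphic inside. For $U=(q_1,q_2,h,m)\in\mathcal A^3\times\C$, system \eqref{SL} reads
\begin{equation}\label{sys}
U_t+A(U)U_x=\Omega JU,\qquad JU=(q_2,-q_1,0,0),
\end{equation}
where $A(U)$ is a bounded operator that is polynomial in $U$. We write $R_\varphi=e^{\varphi J}$ and $U^\varphi=(W_1^\varphi,W_2^\varphi,1,0)=R_\varphi U^0$. Solutions will be holomorphic in $x$ and $C^1$ in $t$. We call them \emph{real} if they commute with complex conjugation of $(x,\zeta)$.

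\begin{lemma}\label{euler}
Let $I$ be an interval or $\T$. Let $U$ be a real analytic real solution of \eqref{sys} on $[0,T')\times I$, with datum $R_\theta U^0$ and $\|h-1\|\le\frac12$. Then $\av h=1$ and $\av{hq_1}=\av{hq_2}=0$. With $Z=\int_0^\zeta h$, the formulas
\[
(u,v,w)(t,x,Z)=(q_1,\ q_2+m,\ Z_t+q_1Z_x),\qquad p_x=\Omega m-\av{hq_1^2}_x
\]
define an analytic solution of \eqref{2d} over $I$. It agrees with the periodic solution with datum \eqref{data} for $t<\min(T',\mathcal T(\Omega))$. If $I=\T$, then $\mathcal T(\Omega)\ge T'$.
\end{lemma}

\begin{proof}
The functions $n_0=\av h-1$, $n_1=\av{hq_1}$, $n_2=\av{hq_2}$ vanish at $t=0$ and satisfy
\[
\partial_tn_0=-\partial_xn_1,\quad\partial_tn_1=n_0\av{hq_1^2}_x+\Omega n_2,\quad\partial_tn_2=n_0\av{hq_1q_2}_x-n_1(m_x+\Omega).
\]
All their time derivatives vanish at $t=0$, so they vanish identically. Thus $\zeta\mapsto Z$ is an analytic diffeomorphism of $[0,1]$, and \eqref{2d} follows from the chain rule. If $I=\T$, then $\int m\,dx=0$, so $p$ is periodic.

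This solution satisfies $\av u=0$ and $p_x=\Omega\av v-\av{u^2}_x$, with means taken in $z$. So does the periodic solution, because $\av u$ is independent of $x$ and the total momentum stays zero. These relations and \eqref{2d} determine all time derivatives at $t=0$ from the datum, locally in $x$. Hence the two solutions agree.
\end{proof}

Let $\mathcal R=\{\xi\in\C:|\Re\xi|\le2,\ |\Im\xi|\le\beta/2\}$.

\begin{lemma}\label{spec}
For $U$ in a small uniform neighborhood of $\{U^\varphi:\varphi\in\R\}$, the spectrum of $A(U)$ consists of a subset of the interior of $\mathcal R$ and two simple eigenvalues $c_\pm(U)$, with $|c_\pm|\le2$ and $0.9\beta\le\pm\Im c_\pm\le1.1\beta$. With $c=c_+(U)$, a left eigenvector for $c$ is
\[
\ell(U)\dot U=\Big\langle h\Big(1-\frac{c^2}{(q_1-c)^2}\Big)\dot q_1+\frac{q_1^2}{q_1-c}\,\dot h\Big\rangle .
\]
It satisfies $|\ell(U)JU|\ge1/C_0$ near $U^0$. For a solution as in Lemma \ref{euler} with values in this neighborhood,
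\begin{equation}\label{Xi}
\ell(U)U_x=-c^2\int_0^1\frac{u_x}{(u-c)^2}\,dz .
\end{equation}
\end{lemma}

\begin{proof}
The operator $A(U)$ is block triangular. Its block in $(\dot q_1,\dot h)$ is
\[
(\dot q_1,\dot h)\mapsto\big(q_1\dot q_1-\av{2hq_1\dot q_1+q_1^2\dot h},\ q_1\dot h+h\dot q_1\big).
\]
This is a rank-one perturbation of an operator with spectrum $q_1(Q)$. Its perturbation determinant is $1-\av h+c^2\av{h(q_1-c)^{-2}}$, which equals $c^2D(\varphi,c)$ at $U^\varphi$.

At $U^\varphi$, the block in $(\dot q_2,\dot m)$ acts on $\dot v=\dot q_2+\dot m$ and $\dot m$ by $(\dot v,\dot m)\mapsto(q_1\dot v,\av{q_1\dot v})$. Its spectrum is $q_1(Q)\cup\{0\}$. The first claim now follows from Proposition \ref{profile} and perturbation theory.

Substitution gives $\ell A=c\ell$ whenever the determinant vanishes. Also $\ell(U^0)JU^0=-c^2\av{W_2^0(W_1^0-c)^{-2}}\ne0$. Finally, with $c$ held fixed in the differentiation,
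\[
\ell(U)U_x=\av{hq_1}_x+c\av h_x+c^2\partial_x\av{h/(q_1-c)} .
\]
The first two terms vanish, and $\av{h/(q_1-c)}=\int_0^1(u-c)^{-1}dz$.
\end{proof}

We denote the three spectral projections by $\Pi_+,\Pi_-,\Pi_0$. In a slightly smaller neighborhood they are holomorphic in $U$ with bounded derivatives, and so are $c_\pm$, $\ell$, and the resolvent on $\partial\mathcal R$.

We need the following form of the Cauchy--Kovalevskaya theorem.

\begin{lemma}\label{CK}
Let $S\subset\{|t|\le t_1\}$ contain $0$ and be either a real interval or a convex open subset of $\C$. Let $a(t,x,Y)$ and $b(t,x,Y)$ be continuous for $t\in S$, $|x|<r$, $\|Y-Y_*\|<1$, and holomorphic in all complex variables. Assume $\|a\|\le M_1$ and $\|b\|\le M_2$. Let $Y_0$ be holomorphic with $\|Y_0-Y_*\|\le\kappa$ for $|x|<r$. If $M_1t_1/r+M_2t_1+\kappa$ is below an absolute constant, then
\[
Y_t=aY_x+b,\qquad Y(0)=Y_0,
\]
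has a solution on $S\times\{|x|<r/2\}$, holomorphic in all complex variables, with $\|Y-Y_*\|\le C(\kappa+M_2t_1)$. Solutions that are holomorphic in $x$ are locally unique.
\end{lemma}

\begin{proof}
Rescale to $r=t_1=1$, and let $d=\frac34-|x|-\frac14|t|$. On $\{d>0\}$ use the norm $\|f\|_*=\sup\|f\|+\sup d^{1/2}\|f_x\|$. Cauchy's estimate gives $\|f_{xx}\|\le Cd^{-3/2}\|f\|_*$. Along the segment from $0$ to $t$, we have $\int d^{-3/2}\le8d(t,x)^{-1/2}$ and $\int d^{-1/2}\le C$. Hence, for $f=Y-Y_*$ with $\|f\|_*\le\frac12$, the map $f\mapsto Y_0-Y_*+\int_0^t(af_x+b)$ is bounded by $C(\kappa+M_2+M_1\|f\|_*)$. Its Lipschitz constant is at most $C(M_1+M_2)$, so it is a contraction. Any solution lies in this ball after $r$ and $t_1$ are reduced, which gives uniqueness.
\end{proof}

In particular, solutions of \eqref{sys} that are holomorphic in $x$ are analytic in $t$.

The next proposition handles the frequencies below $|\Omega|$. Its point is that $\theta_1$ may be arbitrarily large in the complex disc.

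\begin{proposition}\label{low}
There are $T_0,\kappa_0>0$ such that the following holds for $T\le T_0$ and $0<\kappa\le\kappa_0$. Let $\theta_1,\theta_2$ be real and holomorphic in $\{|x|<1\}$, with $|\theta_1|+|\theta_1'|+|\theta_1''|\le B$ and $|\theta_2|\le\kappa$. If $|\Omega|\ge\omega(B,\kappa)$, then \eqref{sys} has a real solution with datum $R_{\theta_1+\theta_2}U^0$ on $[0,T]\times\{|x|<\frac18,\ |\theta_1(x)|<\frac12\}$, and
\[
\|U-U^{\Omega t}\|+\|U_x\|\le C_0\big(\kappa+|\theta_1(x)|+|\theta_1'(x)|\big).
\]
If $\theta_1=0$, this holds for all $\Omega$.
\end{proposition}

\begin{proof}
Put $\varphi=\Omega t+\theta_1(x)$ and $A_\varphi(V)=R_{-\varphi}A(R_\varphi V)R_\varphi$. For $U=R_\varphi V$, system \eqref{sys} becomes
\begin{equation}\label{V}
V_t+A_\varphi(V)(V_x+\theta_1'JV)=0,\qquad V(0)=R_{\theta_2}U^0 .
\end{equation}
If $\theta_1=0$, apply Lemma \ref{CK} with $S=[0,T]$.

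In general, apply it first with $S=\{|t|<(B+2)/|\Omega|\}$, where the coefficients are bounded in terms of $B$. For large $|\Omega|$, the function $\mathcal V(\varphi,x)=V((\varphi-\theta_1(x))/\Omega,x)$ is then holomorphic for $|\varphi|<2$, $|x|<\frac12$, and lies within $C_0\kappa$ of $U^0$. It solves
\begin{equation}\label{calV}
\big(\Omega+\theta_1'A_\varphi(\mathcal V)\big)\mathcal V_\varphi+A_\varphi(\mathcal V)(\mathcal V_x+\theta_1'J\mathcal V)=0 .
\end{equation}
We continue $\mathcal V$ to the set $\Sigma=\{\operatorname{dist}(\varphi,[0,\Omega T])<1\}$.

For every $Y$, the trigonometric polynomial $\varphi\mapsto A_\varphi(Y)JY$ has mean zero. Indeed, if $R_\varphi Y=(q_1,q_2,h,m)$, then $A(R_\varphi Y)JR_\varphi Y$ equals
\[
\big(q_1q_2-2\av{hq_1q_2},\ -q_1^2+\av{h(q_1^2-q_2^2)},\ hq_2,\ \partial_\varphi\av{hq_1q_2}\big).
\]
After applying $R_{-\varphi}$, the first three entries change sign under $\varphi\mapsto\varphi+\pi$, and the last is a derivative. Hence $\Gamma(\varphi,Y)=-\int_0^\varphi A_s(Y)JY\,ds$ is periodic in $\varphi$.

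Substitute $\mathcal V=Y+\Omega^{-1}\theta_1'\Gamma(\varphi,Y)$ in \eqref{calV}. The term $\theta_1'A_\varphi(Y)JY$ cancels, and we obtain
\[
\Omega Y_\varphi=aY_x+b,\qquad\|a\|\le C_0,\qquad\|b\|\le C(B)/|\Omega|,
\]
for $|\Im\varphi|<1$, $|x|<\frac12$, $\|Y-U^0\|<1$ and large $|\Omega|$. Apply Lemma \ref{CK} in the variable $\varphi/\Omega$, with $t_1=T+1/|\Omega|$ and $Y(0,\cdot)=\mathcal V(0,\cdot)$. This gives a solution of \eqref{calV} on $\Sigma\times\{|x|<\frac14\}$ with $\|\mathcal V-U^0\|\le C_0\kappa$. By uniqueness it agrees with the previous one for $|\varphi|<1$.

Where $|\theta_1(x)|<\frac12$, set $U=R_\varphi\mathcal V(\varphi,x)$ with $\varphi=\Omega t+\theta_1(x)$. It has the required datum. The bound follows from Cauchy's estimates for $\mathcal V_\varphi$ and $\mathcal V_x$.
\end{proof}

We turn to the frequencies above $|\Omega|$. Here we must solve \eqref{sys} on a complex domain whose boundary moves at exactly the characteristic speed. Let $\rho,\varepsilon>0$ be small constants depending only on $W$ and $\beta$. Put $T=2\tau/\beta$, and choose $\tau_0$ so that $T\le\min(T_0,\rho/16)$. Set
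\[
\psi(x)=-\tau+ix-(1-\cos x),\qquad\psi^*(x)=\overline{\psi(\bar x)},\qquad I=[-\rho/2,\rho/2].
\]

We call a pair $(G,U)$ \emph{admissible} if $G$ is a relatively open subset of $[0,T]\times\{|x|<2\rho\}$, invariant under $x\mapsto\bar x$, and $U$ is a real solution of \eqref{sys} on $G$ with
\begin{equation}\label{adm}
\|U-U^{\Omega t}\|+\|U_x\|\le\varepsilon .
\end{equation}
The characteristics through $(t,x)$ solve $X_\pm'(s)=c_\pm(U(s,X_\pm(s)))$ with $X_\pm(t)=x$. Whenever they reach $s=0$ inside $G$, we put $\Phi(t,x)=\psi(X_+(0))$ and $\Phi^*(t,x)=\psi^*(X_-(0))$. Then $\Phi$ is holomorphic in $x$, $\Phi_t+c_+\Phi_x=0$, and $\Phi^*(t,x)=\overline{\Phi(t,\bar x)}$. Define
\begin{equation}\label{d}
d(t,x)=\min\{-\Re\Phi,\ -\Re\Phi^*,\ \rho-4t-|x|\}
\end{equation}
on the open set where both functions are defined, and $d=-\infty$ elsewhere. We say that the pair has \emph{margin} $\delta\in(0,\rho)$ if $\{d\ge-\delta\}$ is compact.

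We have $\Phi_x=\psi'(X_+(0))\exp(-\int_0^t\partial_xc_+\,ds)$ and $\psi'=i-\sin x$. So we may choose $\rho$ and $\varepsilon$ such that $|\psi'-i|$ and $|\Phi_x-i|$ are at most $\beta/50$. Along a path with velocity $\xi$, $|\xi|\le3$, it follows that
\[
\frac{d}{ds}\Re\Phi=\Re\big((\xi-c_+)\Phi_x\big)=\Im c_+-\Im\xi+\text{error},\qquad|\text{error}|\le\beta/10 .
\]
Together with the conjugate identity for $\Phi^*$, this gives three facts.
\begin{itemize}
\item[(G1)] Forward in time, $d$ decreases at rate at least $\beta/4$ along paths with velocity in $\mathcal R$. It does not increase along $X_\pm$.
\item[(G2)] $0.8\beta\le\partial_t\Re\Phi\le1.2\beta$.
\item[(G3)] $d$ is locally Lipschitz in $x$ with constant $2$.
\end{itemize}
Suppose the margin is $\delta$. By compactness, the paths in (G1), followed backward from a point of $\{d>-\delta\}$, stay in this set until $s=0$. By (G3), the set also contains the disc of radius $(d+\delta)/4$ about each of its points. Cauchy's estimates and \eqref{sys} then bound all derivatives of $U$ on $\{d>-\delta/2\}$ in terms of $\delta$ and $|\Omega|$.

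Let $0<\gamma\le\frac1{10}$ and $N\ge4/\delta$. Put $d_N=d+(2-t)/N$. For continuous functions on $\{d_N>0\}\subset\{d>-\delta/2\}$ that are holomorphic in $x$, define
\[
[F]=\sup d_N^{1-\gamma}\|F\|,\qquad\|f\|_*=\sup\|f\|+[f_x].
\]
Let $\mathcal Bf=\Omega Jf-(A'(U)f)U_x$.

\begin{lemma}\label{lin}
Let $(G,U)$ be admissible with margin $\delta$, and let $|\Omega|\le M$. Given $f(0)$ and $F$, the equation $f_t+A(U)f_x=\mathcal Bf+F$ has a unique solution of finite norm on $\{d_N>0\}$, and
\[
\|f\|_*\le C\big(\|f(0)\|_*+N[F]\big).
\]
The constant $C=C(\delta,M,\gamma)$ does not depend on $N$.
\end{lemma}

\begin{proof}
It suffices to treat an interval $[t_0,t_0+\Delta]$ with $\Delta=\Delta(\delta,M,\gamma)>0$. Take $\Delta$ so small that $\Delta^\gamma\le\gamma$ and $\|U-U^{\Omega t_0}\|\le2\varepsilon$ on this interval. Let $P_j=\Pi_j(U^{\Omega t_0})$ and $S=\sum_jP_j\Pi_j(U)$. Then $S$ is within $C_0\varepsilon$ of the identity, and $S\Pi_j(U)=P_jS$. The components $g_j=P_jg$ of $g=Sf$ satisfy
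\[
(\partial_t+c_\pm\partial_x)g_\pm=P_\pm H,\qquad(\partial_t+A_0\partial_x)g_0=P_0H-E\partial_xg_0 .
\]
Here $A_0$ is the restriction of $A(U^{\Omega t_0})$ to the range of $P_0$, and $\|E\|\le C_0\varepsilon$. Also $H=\widetilde{\mathcal B}g+SF$, where $\widetilde{\mathcal B}$ and $\partial_x\widetilde{\mathcal B}$ are bounded by $C$.

We write these equations in Duhamel form. For $g_\pm$ we integrate along $X_\pm$. For $g_0$ we use the propagator of $\partial_t+A_0\partial_x$ from time $s$ to time $t$,
\[
k\mapsto\frac1{2\pi i}\oint_{\partial\mathcal R}(\xi-A_0)^{-1}k\big(x-(t-s)\xi\big)\,d\xi .
\]
By (G1), at the points used at time $s$ we have
\[
d_N\ge d_N(t,x)+a(t-s),
\]
with $a=1/N$ for $g_\pm$ and $a=\beta/4$ for $g_0$. Also $|\partial_xX_\pm|\le2$. So the propagators are bounded by $C_0$ in $\|\cdot\|_*$, and the term $\widetilde{\mathcal B}g$ contributes at most $C\Delta\|g\|_*$.

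For a source $K$ with $[K]<\infty$, (G3) and Cauchy's estimate give $\|K_x\|\le8[K]d_N^{\gamma-2}$. For $r>0$ we have
\[
\int_0^\Delta(r+a\sigma)^{\gamma-2}d\sigma\le\frac{2r^{\gamma-1}}a,\qquad
\int_0^\Delta(r+a\sigma)^{\gamma-1}d\sigma\le\frac{a^{\gamma-1}\Delta^\gamma}\gamma\le\frac1a .
\]
Hence the Duhamel integral of $K$ has norm at most $C_0[K]/a$. The term $E\partial_xg_0$ therefore contributes at most $C_0\varepsilon\|g\|_*$, and $SF$ at most $C_0N[F]$. We fix $\varepsilon$ with $C_0\varepsilon\le\frac14$, and then take $C\Delta\le\frac14$. The contraction principle finishes the proof.
\end{proof}

We can now add one wave packet to the datum.

\begin{proposition}\label{packet}
Fix $\tau$. There is $N_*(\delta,M,\gamma)$ such that the following holds for $N\ge N_*$ and $|\Omega|\le M$. Let $(G,U)$ be admissible with margin $\delta$, and let \eqref{adm} hold with $\varepsilon-N^{-\gamma}$ in place of $\varepsilon$. Put
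\[
\vartheta=N^{-1-2\gamma}\big(e^{N\psi}+e^{N\psi^*}\big).
\]
Then there is an admissible pair $(\tilde G,U+f)$, with margin $1/(2N)$, datum $R_\vartheta U(0,\cdot)$ and phase $\tilde\Phi$, such that:
\begin{itemize}
\item[(a)] $\{d\ge-1/(2N)\}\subset\tilde G\subset\{d>-\delta/2\}$;
\item[(b)] on $\tilde G$, we have $\|f\|\le1/N$, $\|f\|+\|f_x\|\le N^{-\gamma}$ and $|\tilde\Phi-\Phi|\le1/(8N)$;
\item[(c)] if $x\in I$ and $|\Re\Phi(t,x)|\le1/(2N)$, then $|\ell(U)f_x|(t,x)\ge N^{-3\gamma}$.
\end{itemize}
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\tau,\delta,M,\gamma$, but not on $N$. The equation for $f$ is $f_t+A(U)f_x=\mathcal Bf+\mathcal N(f)$, where
\[
\mathcal N(f)=-\big(A(U+f)-A(U)\big)f_x-\big(A(U+f)-A(U)-A'(U)f\big)U_x .
\]
On the unit ball we have $\mathcal N(0)=0$ and
\[
[\mathcal N(f)-\mathcal N(g)]\le C(\|f\|_*+\|g\|_*)\|f-g\|_* .
\]
At $t=0$, both $|e^{N\psi}|$ and $|e^{N\psi^*}|$ are at most $e^{2-Nd_N}$. Hence $f(0)=(R_\vartheta-1)U(0)$ satisfies $\|f(0)\|_*\le CN^{-1-\gamma}$. Since $N\cdot N^{-1-\gamma}\to0$, Lemma \ref{lin} and the contraction principle give a solution on $\{d_N>0\}$ with
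\begin{equation}\label{fb}
\|f\|_*\le CN^{-1-\gamma},\qquad[\mathcal N(f)]\le CN^{-2-2\gamma}.
\end{equation}
It is real by uniqueness.

Let $\tilde G=\{d_N>1/(4N)\}$. Then (a) holds, and $\|f_x\|\le CN^{-2\gamma}$ on $\tilde G$. The characteristic speeds of $U+f$ differ from those of $U$ by $O(N^{-1-\gamma})=o(1/N)$. So $d_N$ still increases backward along the new characteristics, and they reach $s=0$ inside $\tilde G$. Along the new $X_+$, the function $\Phi$ changes by $O(N^{-1-\gamma})$. This proves (b).

The set where the new function \eqref{d} is at least $-1/(2N)$ is then a closed subset of $\{d_N\ge3/(8N)\}$. The latter is a compact subset of $\tilde G$. So the new pair has margin $1/(2N)$.

To prove (c), write $c=c_+(U)$, $\ell=\ell(U)$, $A=A(U)$ and $\mathcal D=\partial_t+c\partial_x$. Differentiating the equation for $f$ gives
\[
\mathcal D(\ell f_x)=\Lambda f_x+\ell\mathcal B_xf+\ell\mathcal N_x,\qquad\Lambda=\mathcal D\ell-\ell A_x+\ell\mathcal B .
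\]
Since $c$ is simple and isolated, we can write $\Lambda=\nu\ell+k(A-c)$ with a scalar $\nu$ and a covector $k$. Here $\nu$, $k$ and $\mathcal Dk$ are bounded. Moreover,
\[
\mathcal D(kf)=-k(A-c)f_x+(\mathcal Dk)f+k(\mathcal Bf+\mathcal N).
\]
Therefore $y=\ell f_x+kf$ satisfies
\[
\mathcal Dy=\nu y+O\big(\|f\|+\|\mathcal N\|+\|\mathcal N_x\|\big).
\]
Let $(t,x)$ be as in (c). On its backward characteristic $X_+$ we have $d_N\ge1/(2N)$. By \eqref{fb} and Cauchy's estimate, the error term there is $O(N^{-3\gamma})$.

Let $x_0=X_+(0)$. Then $|\Re\psi(x_0)|\le1/(2N)$. Since $\Re\psi\le-\tau$ on $\R$, (G2) gives $t\ge\tau/(2\beta)$ for large $N$. Hence $\Im x_0\le-0.45\tau$, and
\[
\Re\psi^*(x_0)=\Re\psi(x_0)+2\Im x_0\le-\tau/2 .
\]
It follows that
\[
f_x(0,x_0)=N^{-2\gamma}\psi'(x_0)e^{N\psi(x_0)}JU(0,x_0)+O(N^{-1}).
\]
Lemma \ref{spec} now gives $|y(0,x_0)|\ge N^{-2\gamma}/C$. Integrating along $X_+$, we find $|y(t,x)|\ge N^{-2\gamma}/C-CN^{-3\gamma}$. Since $|kf|\le C/N$, this proves (c) for large $N$.
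\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1: the datum.} Let $\gamma_n=1/(n+10)$ and
\[
\theta=\sum_{n\ge1}\vartheta_n,\qquad
\vartheta_n(x)=N_n^{-1-2\gamma_n}\big(e^{N_n\psi(x-n\pi)}+e^{N_n\psi^*(x-n\pi)}\big).
\]
The even packets are centered at $0$ and the odd ones at $\pi$. Start with a large integer $N_0$ and $\omega_0=0$. Given $N_{n-1}$ and $\omega_{n-1}$, choose an integer $N_n$ with
\begin{equation}\label{choice}
N_n\ge N_*\big(1/(2N_{n-1}),\omega_{n-1},\gamma_n\big),\qquad N_n^{\gamma_n}\ge N_{n-1}^2 .
\end{equation}
Then choose $\omega_n\ge\omega_{n-1}+1$ above the threshold of Proposition \ref{low} for $\theta_1=\vartheta_n+\vartheta_{n-2}+\cdots$, in the disc $\{|x-n\pi|<1\}$, with $4N_0^{-2}$ as the bound for $\theta_2$. By \eqref{choice},
\begin{equation}\label{tail}
\sum_{j>n}N_j^{-\gamma_j}\le2N_n^{-2}\qquad(n\ge0).
\end{equation}

In the strip $\{|\Im x|<\tau/2\}$ we have $\Re\psi,\Re\psi^*\le0$. So $|\theta|\le4N_0^{-2}\le\kappa$ there if $N_0$ is large. Apply Lemma \ref{CK} to \eqref{V}, with $\theta_1=0$ and $\theta_2=\theta$, in discs of radius $\tau/2$ about real points. With Lemma \ref{euler}, this gives $\mathcal T(\Omega)\ge c_1\tau$ for all $\Omega$.

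\emph{Step 2: the first pair.} Fix $\Omega$, and choose $n\ge0$ with $\omega_n\le|\Omega|\le\omega_{n+1}$. Translate $x$ by $n\pi$. Let $\theta_1=\vartheta_n+\vartheta_{n-2}+\cdots$, which is zero if $n=0$. Let $\theta_2$ be the sum of \emph{all} packets of the other parity. These are centered at $\pi$, and $\Re\psi(x-\pi),\Re\psi^*(x-\pi)\le0$ for $|x|<1$. Hence $|\theta_2|\le4N_0^{-2}$ in the unit disc. Set
\[
G_n=[0,T]\times\{|x|<2\rho,\ \Re\psi<1/N_n,\ \Re\psi^*<1/N_n\}.
\]
On this set $|\theta_1|+|\theta_1'|\le C_0N_0^{-2}$, by \eqref{tail}. For large $N_0$, Proposition \ref{low} gives a solution $U_n$ on $G_n$ with datum $R_{\theta_1+\theta_2}U^0$. It satisfies \eqref{adm} with $\varepsilon/2$.

This pair has margin $\delta=1/(2N_n)$. Indeed, let $d(t,x)\ge-\delta$. Forward along $X_+$, the function $\Re\psi$ decreases and $\Re\psi^*$ increases. So $\Re\psi(X_+(s))\le\Re\Phi(t,x)\le\delta$ for $0\le s\le t$. In particular $\Re\psi(x)\le\delta$. In the same way $\Re\psi^*(x)\le\delta$, and hence $\Re\psi^*(X_+(s))\le\delta$. Also $|X_+(s)|\le\rho+\delta$. The same bounds hold for $X_-$. Both characteristics thus stay in a fixed compact subset of $G_n$, and $\{d\ge-\delta\}$ is compact.

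\emph{Step 3: the remaining packets.} For $j=n+2,n+4,\dots$ we have $|\Omega|\le\omega_{j-1}$. By \eqref{choice} and \eqref{tail}, we may add the packets $\vartheta_j$ one at a time by Proposition \ref{packet}. We obtain admissible pairs $(G_j,U_j)$, with $U_j=U_{j-2}+f_j$ and associated functions $\Phi_j,d_j$.

The compact sets $K_j=\{d_j\ge-1/(2N_j)\}$ decrease, by (a). On their intersection $K$, the functions $U_j,\partial_xU_j,\Phi_j,d_j$ converge uniformly, by (b). Denote the limits of $U_j,\Phi_j,d_j$ by $U_\infty,\Phi_\infty,d_\infty$.

The set $\{d_\infty>0\}$ is relatively open in $[0,T]\times\C$. Indeed, near any of its points $d_j>1/N_j$ for some $j$. By (a) and (b), all later $d_i$ are then bounded below by a positive constant on the same neighborhood. On this open set, $U_\infty$ is a real solution of \eqref{sys} with the full datum $R_\theta U^0$.

The set contains $\{0\}\times I$. Let $T_\Omega$ be the supremum of the times $t$ such that it contains $[0,t]\times I$. On $[0,T]\times I$, the last entry of \eqref{d} is at least $\rho/4$, and $\Re\Phi_j^*=\Re\Phi_j$. Since $\max_I\Re\psi=-\tau$, (G2) gives
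\[
\frac{5\tau}{6\beta}\le T_\Omega\le\frac{5\tau}{4\beta}<T .
\]
By compactness, $[0,T_\Omega]\times I\subset K$, and $\Re\Phi_\infty(T_\Omega,x_*)=0$ for some $x_*\in I$.

\emph{Step 4: blowup at $T_\Omega$.} Let $\Xi=\ell(U_\infty)\partial_xU_\infty$ and $\Xi_j=\ell(U_j)\partial_xU_j$. Fix a large $j$, and write $N=N_j$, $\gamma=\gamma_j$ and $e=U_\infty-U_{j-2}$. On $[0,T_\Omega)\times I$, by (b) and \eqref{tail},
\[
\|e\|\le2/N,\qquad\|\partial_x(e-f_j)\|\le2N^{-2},\qquad|\Phi_\infty-\Phi_{j-2}|\le1/(4N).
\]
Using \eqref{adm}, we deduce
\begin{equation}\label{diff}
\Xi-\Xi_{j-2}=\ell(U_{j-2})\partial_xf_j+O(1/N)=\partial_x\big(\ell(U_{j-2})e\big)+O(1/N),
\end{equation}
with constants independent of $j$.

For all $t<T_\Omega$ close enough to $T_\Omega$, we have $|\Re\Phi_{j-2}(t,x_*)|\le1/(2N)$. Then (c) and the first identity in \eqref{diff} give
\[
|\Xi-\Xi_{j-2}|(t,x_*)\ge N^{-3\gamma}-C_0/N .
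\]
Let $I'\subset I$ be an interval of length $L=N^{-1+4\gamma}$ containing $x_*$. By the second identity in \eqref{diff}, the mean of $\Xi-\Xi_{j-2}$ over $I'$ is $O(N^{-4\gamma})$. By (a) and Cauchy's estimate, $|\partial_x\Xi_{j-2}|\le C_0N_{j-1}\le C_0N^\gamma$. So $\Xi_{j-2}$ varies by $O(N^{-1+5\gamma})=O(N^{-4\gamma})$ on $I'$.

Since $N_j^{\gamma_j}\to\infty$, the oscillation of $\Xi(t,\cdot)$ on $I'$ is at least $\frac12N^{-3\gamma}$ for large $j$. Therefore
\[
\liminf_{t\uparrow T_\Omega}\|\Xi(t,\cdot)\|_{C^\alpha(I)}\ge\tfrac12N_j^{\alpha-(3+4\alpha)\gamma_j}.
\]
For every $\alpha>0$, the right side tends to infinity with $j$.

Let $(u,v,w,p)$ be the solution over $I$ given by $U_\infty$ and Lemma \ref{euler}. By \eqref{adm}, $(u,v)$ is bounded in $C^1(I\times[0,1])$, and $c_+$ is uniformly Lipschitz in $x$. Also $|u-c_+|\ge0.9\beta$. Formula \eqref{Xi} then bounds $\|\Xi\|_{C^\alpha(I)}$ by $C(1+\sup_z\|u\|_{C^{1,\alpha}(I)})$. Hence
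\begin{equation}\label{locblow}
\lim_{t\uparrow T_\Omega}\ \sup_z\|u(t,\cdot,z)\|_{C^{1,\alpha}(I)}=\infty .
\end{equation}
The periodic analytic solution agrees with this one for $t<\min(T_\Omega,\mathcal T(\Omega))$. Thus $\mathcal T(\Omega)\le T_\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use one family of packets and do not localize them. Take $\psi(x)=-\tau+ix$ and $I=\T$. Replace the disc $\{|x|<2\rho\}$ by the cylinder $\{|\Im x|<2\rho\}/2\pi\mathbb Z$, and delete the last entry of \eqref{d}. Although $\psi$ and $\Phi$ are then defined only modulo $2\pi i$, their real parts, their derivatives and $e^{N\psi}$ are single valued for integer $N$. Properties (G1)--(G3), Lemma \ref{lin} and Proposition \ref{packet} hold with the same proofs.

Let $\theta=\sum_{n\ge1}\vartheta_n$, with $\vartheta_n=2N_n^{-1-2\gamma_n}e^{-\tau N_n}\cos N_nx$. Start from $\omega_0=0$ and $\omega_0'=M$. Choose $N_n$ as in \eqref{choice}, with $\omega_{n-1}'$ in place of $\omega_{n-1}$. Choose $\omega_n\ge\omega_{n-1}'+1$ above the threshold of Proposition \ref{low} for $\theta_1=\vartheta_1+\dots+\vartheta_n$ and $\theta_2=0$, in all unit discs with real centers. Put $\omega_n'=n\omega_n$. The set
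\[
\mathcal O=\bigcup_{n\ge0}\{\omega_n\le|\Omega|\le\omega_n'\}
\]
contains $[-M,M]$ and has upper density one.

Let $\omega_n\le|\Omega|\le\omega_n'$. The local solutions from Proposition \ref{low} agree on overlaps, by uniqueness. They give an admissible pair on $G_n=[0,T]\times\{|\Im x|<\tau+1/N_n\}$, and its margin is $1/(2N_n)$ as in Step 2. Now repeat Steps 3 and 4 with the packets $j=n+1,n+2,\dots$. The limit solution is defined on all of $[0,T_\Omega)\times\T$, so $\mathcal T(\Omega)\ge T_\Omega$ by Lemma \ref{euler}. It is bounded in $C^1$ and satisfies \eqref{locblow}. Hence $\mathcal T(\Omega)=T_\Omega$, and \eqref{blow} holds.
\end{proof}

\section{Ill-posedness}
The parameters $\tau$ and $\kappa$ can be chosen independently, and this yields a strong form of ill-posedness. For $s>1$ and $r>0$, consider the Gevrey norm
\[
\|f\|_{s,r}=\sup_{j,l\ge0}\frac{r^{j+l}}{((j+l)!)^s}\|\partial_x^j\partial_z^lf\|_{L^\infty}.
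\]
It dominates every Sobolev norm. We also use the scaling
\begin{equation}\label{scale}
(u,v,w)\mapsto\lambda(u,v,w)(\lambda t),\qquad p\mapsto\lambda^2p(\lambda t),\qquad\Omega\mapsto\lambda\Omega,
\end{equation}
which preserves \eqref{2d} for each $\lambda>0$.

\begin{theorem}\label{thm3}
Let $\Omega\in\R$, and let $V=W$ or $V=0$. There are periodic analytic data $V_k$ with $\av{V_k}=0$ such that $\|V_k-V\|_{s,r}\to0$ for all $s>1$ and $r>0$, the life-spans of $V_k$ tend to zero, and each of the solutions satisfies \eqref{blow}.
\end{theorem}

\begin{proof}
For the datum \eqref{data} with $\kappa\le1$, Cauchy's estimates give
\[
\|\partial_x^j\partial_z^l(R_\theta W-W)\|_{L^\infty}\le C_0^{l+1}\kappa\,j!\,(2/\tau)^j .
\]
Hence $\|R_\theta W-W\|_{s,r}\le C(\tau,s,r)\kappa$. Apply Theorem \ref{thm2} with $\tau=1/k$ and $M=1+\sqrt k\,|\Omega|$. Take $\kappa$ so small that $\|R_\theta W-W\|_{1+1/k,\,k}\le1/k$. The data $V_k=R_\theta W$ settle the case $V=W$.

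For $V=0$, take $V_k=k^{-1/2}R_\theta W$. By \eqref{scale}, its life-span at the rate $\Omega$ is $\sqrt k\,\mathcal T(\sqrt k\,\Omega)\le C_0k^{-1/2}$.
\end{proof}

Thus, for any $T'>0$ and $\alpha>0$, no Sobolev or Gevrey neighborhood of $0$ or of $W$ carries a solution map into $L^\infty(0,T';C^{1,\alpha})$ that agrees with the analytic solutions. Here the background flows are periodic and have finite energy.

\section{Conclusion}
Theorem \ref{thm1} answers the question of \cite{ILT} in the analytic class, with a datum that does not depend on $\Omega$. Its barotropic mode is zero, but one of order one can be added. Indeed, if $(a,b)(t)=R_{\Omega t}(a_0,b_0)$, then $(u,v)(t,x-\int_0^ta,z)+(a,b)$ is again the horizontal velocity of a solution, with the same life-span.

By \eqref{scale}, the datum $\lambda(u_0,v_0)$ has life-span between $c_1\tau/\lambda$ and $5\tau/(4\beta\lambda)$, for all $\lambda>0$ and all $\Omega$. So arbitrarily small analytic data break down at every rotation rate, and rotation changes their life-span by at most a constant factor. Since $W$ is a polynomial in $\cos\pi z$, the upper bound also applies, after rescaling, to the vertically even and periodic setting of \cite{GILT}. The assumption of well-prepared data made there cannot be dropped.

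Some questions remain open. In Theorem \ref{thm1}, the solution satisfies \eqref{locblow} if it survives until $T_\Omega$, but we do not exclude an earlier loss of analyticity of another kind. The singularity is identified only in the setting of Theorem \ref{thm2}, and there the gradient stays bounded. We do not know whether a fixed datum can produce gradient blowup for all $\Omega$. Finally, our results concern analytic solutions. Extending them to all $C^\infty$ solutions with the same data would follow from a uniqueness theorem in that class, which we do not have.

\end{document}
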